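\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qpol}{\mathrm{Q}}
\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\newcommand{\three}{\ensuremath{(\mathrm{iii})}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\head}{\mathsf{h}}
\newcommand{\tail}{\mathsf{t}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
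\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\modA}{\operatorname{mod}A}
\newcommand{\ltensor}{\overset{\mathbf{L}}{\otimes}}

\title{A short proof of geometric Reid's recipe for dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A consistent dimer model with a chosen vertex $0$ determines a crepant resolution $Y$ of a toric threefold singularity, together with a derived equivalence from the Jacobian algebra to $Y$. Bocklandt, Craw and Quintero V\'{e}lez proved that the simple module at each nonzero vertex becomes a shifted sheaf of one of three types, and that the simple module at $0$ becomes the dualising complex of the central fibre. We give a short proof of these results. For a nonzero vertex, either a nonsplit extension of modules produces a rational curve $\ell$ in $Y$ and the image of the simple module is $\OO_\ell(-1)$, or else the image is given locally by one square matrix. The proof uses neither variation of GIT quotient nor the cohomology of wheels.
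\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For a finite subgroup $G\subset\SL(2,\CC)$, the derived equivalence of Kapranov--Vasserot~\cite{KV} turns each nontrivial irreducible representation of $G$ into a line bundle on one exceptional curve of the minimal resolution of $\CC^2/G$. In dimension three, the equivalence of Bridgeland--King--Reid~\cite{BKR} produces instead a complex on the $G$-Hilbert scheme, and Cautis--Logvinenko~\cite{CL} conjectured that this complex has only one nonzero cohomology sheaf. For abelian groups, the conjecture was proved and the sheaves were matched with Reid's recipe in \cite{CL,Logvinenko,CCL}. Bocklandt--Craw--Quintero V\'{e}lez~\cite{BCQ} then passed from abelian groups to consistent dimer models, and hence to all Gorenstein toric threefold singularities. Recently, Craw--Lin--Yamagishi~\cite{CLY} settled the conjecture for all finite subgroups of $\SL(3,\CC)$. This paper gives a direct proof of the theorems on dimer models from \cite{BCQ}.

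\subsection{Main results}
Let $\qpol$ be a consistent dimer model with Jacobian algebra $A$, and choose a vertex $0$. The $A$-modules of dimension vector $(1,\dots,1)$ that are generated at $0$ have a fine moduli space $Y$, and we write $V_y$ for the module given by a point $y\in Y$. There is a crepant resolution $\tau\colon Y\to X$, where $X$ is the spectrum of the centre of $A$, and the tautological bundle $T=\bigoplus_i L_i$ defines an equivalence
\begin{equation}
\label{eqn:Psi}
\Psi(-)=T^\vee\ltensor_A-\;\colon D^b(\modA)\longrightarrow D^b(\coh(Y)).
\end{equation}
Write $S_i$ for the simple module at vertex $i$, and $F=\tau^{-1}(x_0)$ for the scheme-theoretic fibre over the torus-fixed point of $X$. As in \cite{BCQ}, a \emph{pure sheaf} is a shift of a coherent sheaf. The first result is \cite[Theorem~1.1]{BCQ}.

\begin{theorem}[Bocklandt--Craw--Quintero V\'{e}lez]
\label{thm:main1}
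For every consistent dimer model:
\begin{enumerate}
\item[\one] $\Psi(S_i)$ is a pure sheaf whenever $i\neq 0$; and
\item[\two] $F$ is reduced and the derived dual of $\Psi(S_0)$ is $\OO_F[-3]$. Thus $\Psi(S_0)$ is the pushforward of the dualising complex of $F$.
\end{enumerate}
\end{theorem}

We prove part \one\ by comparing two subsets of $Y$, namely
\begin{equation}
\label{eqn:loci}
Z_i=\big\{y \mid \Hom_A(S_i,V_y)\neq 0\big\}\qquad\text{and}\qquad Z_i'=\big\{y\mid \Ext^1_A(V_y,S_i)\neq 0\big\}.
\end{equation}
They are closed, and their union is the support of $\Psi(S_i)$, which is connected. If they are disjoint then one is empty, and this makes $\Psi(S_i)$ locally a two-term complex with injective differential. If they meet at $y$, then a nonsplit extension of $V_y$ by $S_i$ contains $S_i\oplus S_i$. Dividing by the lines in this plane gives a family of modules over $\PP^1$, and $\Psi(S_i)$ is the pushforward of $\OO_{\PP^1}(-1)$ along the classifying map. The same argument identifies the supports, so it also proves the following result, in which $Z_i$ has its reduced structure.

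\begin{theorem}[Geometric Reid's recipe]
\label{thm:main2}
For each vertex $i\neq 0$, exactly one of the following holds:
\begin{enumerate}
\item[\one] $Z_i'$ is empty, $Z_i$ is a connected union of compact torus-invariant prime divisors, and $\Psi(S_i)\cong L_i^{-1}\vert_{Z_i}$;
\item[\two] $Z_i$ meets $Z_i'$, the locus $Z_i$ is a torus-invariant curve isomorphic to $\PP^1$, and $\Psi(S_i)\cong L_i^{-1}\vert_{Z_i}$;
\item[\three] $Z_i$ is empty, $Z_i'$ is a connected union of compact torus-invariant prime divisors, and $\Psi(S_i)\cong\mathcal{F}[1]$ for a coherent sheaf $\mathcal{F}$ with support $Z_i'$.
\end{enumerate}
\end{theorem}

These three cases and Theorem~\ref{thm:main1}\two\ give the four cases of \cite[Theorem~1.4]{BCQ}.

The original proofs in \cite{BCQ} have three substantial ingredients. Purity rests on the classification of GIT walls and the analysis of their unstable loci by Ishii--Ueda~\cite{IU16}. The support in case \three\ is found by a case analysis based on the cohomology of wheels~\cite{CQV15}. The zero vertex requires a calculation with weak paths on each toric chart. None of these is used here. We need only the results that construct $\tau$ and $\Psi$, and the fact that each arrow vanishes on a reduced toric divisor; see Theorem~\ref{thm:input}.

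The closest work in method is that of Craw--Lin--Yamagishi~\cite{CLY}, which concerns skew group algebras and also avoids wheels. Following Bridgeland--Maciocia~\cite{BM}, they test $\Psi(S_i)$ against skyscraper sheaves to reduce it to three terms, and they deduce the analogue of case \three\ \cite[Lemma~3.2, Proposition~3.3]{CLY}. Our Lemma~\ref{lem:local} and our treatment of that case are the same argument. For the other two cases they study the unstable locus of a GIT wall and the morphism obtained by moving into that wall. Our simplification is to divide the cases according to whether $Z_i$ meets $Z_i'$, so that the elementary Proposition~\ref{prop:pencil} takes the place of all wall-crossing.

Projective spaces of modules that differ by a vertex simple are familiar from Crawley-Boevey~\cite{CB}, and they occur as fibres of wall contractions in \cite{CI,IU16}. Once the curve is known, recognising $\OO_{\PP^1}(-1)$ by its cohomology is as in \cite[Section~4.3]{BCQ}. The connectedness argument goes back to Logvinenko~\cite{Logvinenko}. For the zero vertex we compute the cohomology of the bundles $L_j^{-1}\vert_F$ by a standard vanishing argument; earlier forms of that result are due to Van den Bergh~\cite{VdB} for one-dimensional fibres, and to Cautis--Craw--Logvinenko~\cite[Proposition~5.6]{CCL} for abelian groups.

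\subsection{Further directions}
Craw~\cite{Craw} conjectures purity for a broad class of noncommutative crepant resolutions, where the tautological bundles may have higher rank. Our argument applies in higher rank at vertices that carry no loop (see Remarks~\ref{rem:final}). Our treatment of loops does use rank one, so we do not recover the nonabelian theorem of \cite{CLY} in full. It would be interesting to remove this restriction.

\section{Preliminaries}
This section fixes notation and lists the results on dimer models that we take from the literature. We work over an algebraically closed field $\kk$ of characteristic zero. Points are closed points, and $\modA$ is the category of finitely generated left $A$-modules.

\subsection{Dimer models and their moduli spaces}
A \emph{dimer model} is a quiver $\qpol$, with vertex set $\qpol_0$ and head and tail maps $\head,\tail$, that is embedded in a real two-torus so as to cut it into polygons, each bounded by an oriented cycle of length at least three. Each arrow lies on two such cycles, and removing it from them leaves two paths with the same endpoints. The \emph{Jacobian algebra} $A$ is the quotient of $\kk\qpol$ in which these two paths are identified for every arrow. We assume that $\qpol$ is \emph{consistent}, meaning that $A$ embeds in the algebra obtained by inverting all arrows. Loops are allowed. Write $e_i$ for the trivial path at $i$, so that $e_jAe_i$ is spanned by the paths from $i$ to $j$. The \emph{vertex simple} $S_i$ is the one-dimensional module on which $e_i$ acts as the identity and all arrows act as zero.

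Fix $0\in\qpol_0$, and call a module $V$ \emph{$0$-generated} if $V=Ae_0V$. Let $\vartheta\in\mathbb{Q}^{\qpol_0}$ satisfy $\sum_i\vartheta_i=0$ and $\vartheta_i>0$ for $i\neq 0$. If $V$ has dimension vector $\underline{1}=(1,\dots,1)$, then a nonzero proper submodule $V'$ has $\vartheta(V')>0$ exactly when $e_0V'=0$. Hence $V$ is $\vartheta$-stable exactly when it is $0$-generated. By King~\cite{King}, such modules have a fine moduli space $Y=\mathcal{M}_\vartheta$. Its universal family is a sum of line bundles $T=\bigoplus_{i\in\qpol_0}L_i$ with $L_0=\OO_Y$, on which each arrow $a$ acts by a map $L_{\tail(a)}\to L_{\head(a)}$. The fibre $V_y$ of $T$ at any point $y$ is $0$-generated, so
\begin{equation}
\label{eqn:gg}
\text{the paths from $0$ to $j$, viewed as sections of $L_j$, generate $L_j$ at every point.}
\end{equation}

\subsection{The crepant resolution and the equivalence}
Let $R$ be the centre of $A$ and set $X=\Spec R$. The morphism $\tau\colon Y\to X$ records central characters: each $z\in R$ acts on $T$ as multiplication by $\tau^*z$.

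\begin{theorem}[Broomhead, Ishii--Ueda]
\label{thm:input}
For a consistent dimer model:
\begin{enumerate}
\item[\one] $X$ is a normal Gorenstein affine toric threefold with a torus-fixed point $x_0$, and $\tau$ is a projective toric resolution with $\omega_Y\cong\OO_Y$;
\item[\two] the map $A\to\End(T)$ is an isomorphism, $\Ext^p(T,T)=0$ for $p>0$, and
\[
\Phi(-)=\mathbf{R}\Gamma(Y,T\otimes-)\colon D^b(\coh(Y))\longrightarrow D^b(\modA)
\]
is an equivalence; and
\item[\three] the zero scheme of each arrow is a reduced torus-invariant divisor in $Y$, possibly empty.
\end{enumerate}
\end{theorem}

For \one, see \cite[Lemma~5.6]{Broomhead} and \cite[Theorem~6.4]{IU08}, and see \cite{CQV12} for the identification of the base with $\Spec R$. Part \two\ is \cite[Theorem~1.4]{IU15}. Part \three\ is contained in the description of the toric divisors by perfect matchings: an arrow vanishes to order one along a toric prime divisor if it belongs to the corresponding matching, and to order zero otherwise; see \cite{IU08} and \cite[Theorem~4.2]{BenderMozgovoy}.

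The functor $\Psi$ from \eqref{eqn:Psi} is left adjoint to $\Phi$, so it is a quasi-inverse. Both functors are $R$-linear, and $\Phi(\OO_y)=V_y$. Let $\mm\subset R$ be the maximal ideal of $x_0$, so that $F$ is defined by the ideal sheaf $\mm\OO_Y$.

\begin{lemma}
\label{lem:basic}
Let $j\in\qpol_0$.
\begin{enumerate}
\item[\one] The nontrivial cycles at $j$ span $\mm e_j$. In particular $\mm S_j=0$, and any module $U$ with $U=e_jU$ and $\mm U=0$ is a direct sum of copies of $S_j$.
\item[\two] The common zero scheme of any set of arrows is reduced and torus-invariant.
\item[\three] The fibre $F$ is reduced, connected, projective and torus-invariant, and $\dim F\leq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $e_jAe_j=\End(L_j)=H^0(\OO_Y)=R$. Under this identification, a nontrivial cycle is a function with no zeros on the dense torus, so it is a scalar multiple of a character. It is not a nonzero constant because it kills $S_j$, so it lies in $\mm$. These cycles and $e_j$ span $e_jAe_j$, and \one\ follows.

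The ideal in \two\ is generated by squarefree monomials on each toric chart $\mathbb{A}^3$, so it is radical and torus-invariant.

By \one, the ideal $\mm\OO_Y$ is generated by the cycles $bp$, where $b$ is an arrow with head at $0$ and $p$ is a path from $0$ to $\tail(b)$. By \eqref{eqn:gg}, $F$ is therefore the common zero scheme of the arrows with head at $0$, and \two\ applies. The other properties in \three\ hold for any fibre of a projective resolution of a normal threefold.
\end{proof}

\section{The images of the vertex simples}
We first describe $\Psi(S_i)$ near a point of $Y$ in terms of the loci \eqref{eqn:loci}. We then deal with the zero vertex, which is independent of the rest of the argument.

\subsection{Support and local form}
A point $y$ lies in $Z_i$ exactly when every arrow with tail at $i$ vanishes at $y$. By Lemma~\ref{lem:basic}\two, the reduced scheme $Z_i$ is the common zero scheme of these arrows, and it is torus-invariant.

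\begin{lemma}
\label{lem:support}
For $i\in\qpol_0$, the support of $\Psi(S_i)$ is a nonempty connected subset of $F$, and the cohomology sheaf of $\Psi(S_i)$ in degree zero is $L_i^{-1}\vert_{Z_i}$.
\end{lemma}

\begin{proof}
The ideal $\mm$ kills $S_i$, so it kills the cohomology sheaves of $\Psi(S_i)$, and the support lies in $F$. The object $\Psi(S_i)$ is nonzero and indecomposable because $S_i$ is, so its support is nonempty and connected \cite[Lemma~3.9]{Huybrechts}. Finally, $S_i$ is the cokernel of the map $\bigoplus_{\tail(a)=i}Ae_{\head(a)}\to Ae_i$ given by the arrows. Hence $T^\vee\otimes_AS_i$ is the cokernel of $\bigoplus_{\tail(a)=i}L_{\head(a)}^{-1}\to L_i^{-1}$, which is $L_i^{-1}\vert_{Z_i}$.
\end{proof}

\begin{lemma}
\label{lem:local}
Let $i\neq 0$ and $y\in Y$. Set $r=\dim\Hom_A(S_i,V_y)$ and $r'=\dim\Ext^1_A(V_y,S_i)$. On a neighbourhood of $y$, the object $\Psi(S_i)$ is isomorphic to a complex
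\begin{equation}
\label{eqn:local}
\OO^{\oplus r'}\longrightarrow\OO^{\oplus(r+r')}\longrightarrow\OO^{\oplus r}
\end{equation}
in degrees $-2,-1,0$ whose differentials vanish at $y$. Moreover, $Z_i'$ is closed and the support of $\Psi(S_i)$ is $Z_i\cup Z_i'$.
\end{lemma}

\begin{proof}
Write $E=\Psi(S_i)$. Since $Y$ is smooth, a minimal free resolution over the local ring at $y$ represents $E$ near $y$ by a bounded complex of free sheaves whose differentials vanish at $y$. Its term in degree $-k$ has rank $b_k(y)=\dim\Ext^k_Y(E,\OO_y)$, which equals $\dim\Ext_Y^{3-k}(\OO_y,E)$ by Serre duality. Applying $\Phi$ gives
\[
b_k(y)=\dim\Ext^k_A(S_i,V_y)=\dim\Ext_A^{3-k}(V_y,S_i).
\]
Thus $b_k(y)=0$ for $k<0$ and for $k>3$, while $b_0(y)=r$ and $b_2(y)=r'$. Also $b_3(y)=0$, because $V_y$ is $0$-generated and $e_0S_i=0$. The complex is exact away from $F$, so the alternating sum of its ranks is zero and $b_1(y)=r+r'$. This gives \eqref{eqn:local}. By minimality, $y$ lies in the support of $E$ exactly when $r+r'>0$. The set $Z_i'$ is closed because $b_2$ is upper semicontinuous.
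\end{proof}

\subsection{The zero vertex}
By duality, it is enough to know the cohomology of $T^\vee$ on $F$.

\begin{lemma}
\label{lem:cohomologyF}
We have $H^0(F,\OO_F)=\kk$, and $H^k(F,L_j^{-1}\vert_F)=0$ for all $(k,j)\neq(0,0)$.
\end{lemma}

\begin{proof}
Since $X$ is affine and the fibres of $\tau$ have dimension at most two, coherent sheaves on $Y$ have no cohomology above degree two. In particular, $H^2(Y,-)$ is right exact. For $k>0$ we have $H^k(Y,L_j^{-1})=\Ext^k(L_j,L_0)=0$. The sheaf $\mm L_j^{-1}$ is a quotient of a finite direct sum of copies of $L_j^{-1}$, so it has no cohomology above degree one. Therefore
\[
H^k(F,L_j^{-1}\vert_F)\cong H^{k+1}(Y,\mm L_j^{-1})=0\quad\text{for }k>0.
\]

Lemma~\ref{lem:basic}\three\ gives $H^0(F,\OO_F)=\kk$. Suppose that $s$ is a nonzero section of $L_j^{-1}\vert_F$. As $F$ is reduced, $s$ is nonzero at some point, and by \eqref{eqn:gg} so is some path $p$ from $0$ to $j$. The function $ps$ on $F$ is then a nonzero constant, so $p$ has no zeros on $F$. The image in $X$ of the zero locus of $p$ is closed and torus-invariant and does not contain $x_0$, so it is empty. Thus $p\colon L_0\to L_j$ is an isomorphism, and $qp=e_0$ for some $q\in A=\End(T)$. It follows that $p$ does not kill $S_0$, so $j=0$.
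\end{proof}

\begin{proposition}
\label{prop:zero}
We have $\Psi(S_0)\cong\OO_F^\vee[3]$, and this is the pushforward of the dualising complex of $F$.
\end{proposition}

\begin{proof}
Grothendieck duality~\cite{Hartshorne} identifies the pushforward of the dualising complex of $F$ with $D=\mathbf{R}\mathcal{H}om(\OO_F,\omega_Y[3])\cong\OO_F^\vee[3]$. Serre duality on the projective scheme $F$ gives
\[
e_jH^{-k}(\Phi(D))=H^{-k}(Y,L_j\otimes D)\cong H^k(F,L_j^{-1}\vert_F)^*.
\]
By Lemma~\ref{lem:cohomologyF}, $\Phi(D)$ is a one-dimensional module at vertex $0$, placed in degree zero. It is killed by $\mm$ because $\OO_F$ is, so $\Phi(D)\cong S_0$ by Lemma~\ref{lem:basic}\one.
\end{proof}

This also recovers \cite[Corollary~1.2]{BCQ}.

\begin{corollary}
Purity of $\Psi(S_0)$ is equivalent to equidimensionality of $F$.
\end{corollary}

\begin{proof}
Since $F$ is connected, its dualising complex lies in a single degree exactly when $F$ is Cohen--Macaulay, and then $F$ is equidimensional. Conversely, if the reduced scheme $F$ is equidimensional, then it is a point, a reduced curve or a Cartier divisor in $Y$. Each of these is Cohen--Macaulay.
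\end{proof}

\section{The nonzero vertices}
The complex \eqref{eqn:local} has three nonzero terms only at points of $Z_i\cap Z_i'$. In this section we show that a single such point determines $\Psi(S_i)$ on the whole of $Y$, and we deduce both theorems.

\subsection{A pencil of stable modules}

\begin{proposition}
\label{prop:pencil}
Let $i\neq 0$, and suppose that $Z_i\cap Z_i'$ is nonempty. Then $Z_i\cong\PP^1$ and $\Psi(S_i)\cong L_i^{-1}\vert_{Z_i}\cong\OO_{Z_i}(-1)$.
\end{proposition}

\begin{proof}
Choose $y\in Z_i\cap Z_i'$. Since $y\in Z_i'$, there is a nonsplit extension
\[
0\longrightarrow S_i\longrightarrow M\overset{\pi}{\longrightarrow}V_y\longrightarrow 0.
\]
The submodule $Ae_0M$ maps onto $V_y$. It contains the simple module $\ker\pi$, as otherwise it would split the sequence. Hence $M$ is generated by the line $e_0M$. Each element of the centre $R$ acts on this line by a scalar, and so acts on all of $M$ by that scalar. Since $\mm$ kills $\ker\pi$, we get $\mm M=0$.

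Since $y\in Z_i$, the module $V_y$ contains a copy of $S_i$. Its preimage $U\subset M$ is a two-dimensional submodule with $U=e_iU$, so $U\cong S_i\oplus S_i$ by Lemma~\ref{lem:basic}\one. Let $\PP\cong\PP^1$ be the space of lines in $U$. The tautological subbundle of $U\otimes\OO_\PP$ gives an exact sequence of vector bundles with $A$-action
\begin{equation}
\label{eqn:pencil}
0\longrightarrow S_i\otimes\OO_\PP(-1)\longrightarrow M\otimes\OO_\PP\longrightarrow\mathcal{V}\longrightarrow 0,
\end{equation}
where $e_i\mathcal{V}\cong\OO_\PP(1)$ and $e_j\mathcal{V}\cong\OO_\PP$ for $j\neq i$. The fibres of $\mathcal{V}$ have dimension vector $\underline{1}$, and they are $0$-generated because they are quotients of $M$. As $e_0\mathcal{V}$ is trivial, the classifying map $f\colon\PP\to Y$ satisfies $f^*T\cong\mathcal{V}$. This map is finite because $f^*L_i\cong\OO_\PP(1)$ is ample.

Now twist \eqref{eqn:pencil} by $\OO_\PP(-1)$. The middle term then has no cohomology, so the projection formula gives
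\[
\Phi\big(f_*\OO_\PP(-1)\big)\cong\mathbf{R}\Gamma\big(\PP,\mathcal{V}(-1)\big)\cong S_i\otimes\mathbf{R}\Gamma\big(\PP,\OO_\PP(-2)\big)[1]\cong S_i.
\]
Thus $\Psi(S_i)$ is the sheaf $f_*\OO_\PP(-1)$, and by Lemma~\ref{lem:support} this sheaf is $L_i^{-1}\vert_{Z_i}$.

Tensoring with $L_i$ shows that $f_*\OO_\PP\cong\OO_{Z_i}$ as $\OO_Y$-modules. The fibres of the algebra $f_*\OO_\PP$ therefore have dimension at most one, so $\OO_Y\to f_*\OO_\PP$ is surjective by Nakayama's lemma. Hence $f$ is a closed immersion with image $Z_i$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
If $Z_i$ meets $Z_i'$, then Proposition~\ref{prop:pencil} gives case \two. Otherwise, by Lemmas~\ref{lem:support} and~\ref{lem:local}, the nonempty connected support of $\Psi(S_i)$ is the disjoint union of the closed sets $Z_i$ and $Z_i'$, so exactly one of them is empty. Near every point of $Y$, the complex \eqref{eqn:local} then reduces to a square matrix
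\[
\delta\colon\OO^{\oplus n}\longrightarrow\OO^{\oplus n},
\]
placed in degrees $-1,0$ if $Z_i'$ is empty, and in degrees $-2,-1$ if $Z_i$ is empty. This matrix is invertible away from $F$, so it is injective. If $Z_i'$ is empty, then $\Psi(S_i)$ is therefore a sheaf, equal to $L_i^{-1}\vert_{Z_i}$ by Lemma~\ref{lem:support}. If $Z_i$ is empty, then $\Psi(S_i)\cong\mathcal{F}[1]$ for a sheaf $\mathcal{F}$ with support $Z_i'$.

In both cases the support is cut out locally by $\det\delta$, so each of its irreducible components is a surface. Such a surface lies in $F$, so it is an irreducible component of $F$, and hence it is compact and torus-invariant. This gives cases \one\ and \three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Part \one\ holds in each case of Theorem~\ref{thm:main2}. For \two, combine Lemma~\ref{lem:basic}\three\ with Proposition~\ref{prop:zero} and take derived duals.
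\end{proof}

\begin{example}
For the McKay quiver of type $\frac13(1,1,1)$ we have $F=\PP^2$ and $L_j\vert_F=\OO_F(j)$ for $j=0,1,2$. Applying $\Phi$ shows that
\[
\Psi(S_0)\cong\OO_F(-3)[2],\qquad\Psi(S_1)\cong\Omega^1_F(-1)[1],\qquad\Psi(S_2)\cong\OO_F(-2).
\]
Vertex $2$ is in case \one\ and vertex $1$ is in case \three. Along $F$, the matrix $\delta$ has size one and two respectively.

The McKay quiver of type $\frac12(1,1,0)$ has a loop at each vertex, and vertex $1$ is in case \two. In coordinates $u,v,w$ on $\mathbb{A}^3$, the module from Proposition~\ref{prop:pencil} is $M=\kk[u,v,w]/(u^2,uv,v^2,w)$, and $U$ is spanned by $u$ and $v$. The quotients of $M$ by the lines in $U$ are the points of $F\cong\PP^1$.
\end{example}

\begin{remarks}
\label{rem:final}
\begin{enumerate}
\item To compare with the GIT approach, let $\eta$ be a stability parameter with $\eta_i=0$ and $\eta_j>0$ for $j\neq 0,i$. A proper submodule of $V_y$ vanishes at vertex $0$, so $V_y$ is strictly $\eta$-semistable exactly when $e_iV_y$ is a submodule. Loops vanish on $F$, so $Z_i$ is the intersection of $F$ with the strictly $\eta$-semistable locus. Compare \cite[Proposition~1.3]{BCQ} and \cite[Section~4]{CLY}.
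\item Let $A$ be the algebra of any quiver with relations for which the vertex simples exist, and fix a dimension vector with entry $1$ at vertex $0$. Suppose that the moduli space $Y$ of $0$-generated modules is a smooth connected threefold and that $\Phi$ is an equivalence. Let $i\neq 0$ be a vertex with no loop such that the support of $\Psi(S_i)$ is not all of $Y$. Then Lemma~\ref{lem:local} holds with the same proof. In Proposition~\ref{prop:pencil}, the isomorphism $U\cong S_i\oplus S_i$ is automatic and $e_i\mathcal{V}$ has degree one, so again $f$ is finite and $\Psi(S_i)\cong f_*\OO_\PP(-1)$. The proof of Theorem~\ref{thm:main2} therefore shows that $\Psi(S_i)$ is a pure sheaf.
\end{enumerate}
\end{remarks}

\end{document}
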